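\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\proj}[1]{{\mathbb P}^{#1}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}

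\begin{document}
\title[General forms in three variables]{The minimal free resolution of an ideal of general forms in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal minimally generated by $r$ general forms of arbitrary degrees in three variables, over a field of characteristic zero. Anick found the Hilbert function of $I$ in 1986. For $r=4$, Migliore and Mir\'o-Roig found the minimal free resolution and showed that it can have redundant (``ghost'') terms that do not come from Koszul relations. They left open whether this can happen for $r>4$. We determine the graded Betti numbers for every $r \geq 5$ and every choice of degrees, and so complete the solution of the problem in three variables. It turns out that non-Koszul ghost terms occur only when $r=4$. As consequences we obtain the three variable case of the conjecture that general forms of equal degree have no ghost terms, and the graded Betti numbers of a general compressed algebra of codimension three and type at least two, with arbitrary socle degrees.
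\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $I$ be an ideal generated by $r$ general forms, of degrees $d_1,\dots,d_r$, in a polynomial ring $R$ with $n$ variables over a field of characteristic zero. The two basic problems about $I$ are to find its Hilbert function and to find its minimal free resolution. For the first there is a conjectured answer, due to R.\ Fr\"oberg \cite{froberg}. It was proved for $n=3$ by D.\ Anick \cite{anick}, and it is open for $n \geq 4$ (see \cite{BDL} for recent progress).

The Hilbert function cannot detect a {\em ghost term}, that is, a summand common to two consecutive free modules of the resolution. Some ghost terms are forced by the Koszul relations, for instance when $d_1+d_2=d_3$. A.\ Iarrobino \cite{iarrobino} conjectured that there are no others. J.\ Migliore and R.M.\ Mir\'o-Roig \cite{MMR1} computed the resolution for $n=3$ and $r=4$, and found that the conjecture fails there. Further counterexamples appear in \cite{MMR2} and in the work of K.\ Pardue and B.\ Richert \cite{PR}. These two papers also show that Fr\"oberg's conjecture confines any non-Koszul ghost terms to the last two rows of the Betti diagram.

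For $n=3$ and $r>4$ this leaves one number undetermined, and in \cite[Remark 3.14]{MMR2} it is left open whether non-Koszul ghost terms occur in this case. For forms of equal degree it is conjectured that there are no ghost terms at all (\cite[Conjecture 5.8]{MMR1}; see also \cite[Conjecture 2]{FL}). The recent papers \cite{dannetun} and \cite{DGHMSSV} on these resolutions treat ideals with $n+1$ generators. As far as we know, there was no $n \geq 3$ for which the resolution was known for all $r$.

In this paper we solve the problem for $n=3$. We may assume that all $d_i \geq 2$, since a linear generator reduces the question to two variables. Let $h$ be the Hilbert function of $R/I$ and let $s$ be the last degree in which it is non-zero. Our main result (Theorem \ref{main}) says that if $I$ has $r \geq 5$ minimal generators then its minimal free resolution is
\[
0 \rightarrow
\begin{array}{c} R(-s-2)^{c} \\ \oplus \\ R(-s-3)^{h(s)} \end{array}
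\rightarrow
\begin{array}{c} {\mathbb K} \oplus R(-s-1)^{a} \\ \oplus \\ R(-s-2)^{b} \end{array}
\rightarrow \bigoplus_{i=1}^r R(-d_i) \rightarrow I \rightarrow 0,
\]
where ${\mathbb K}$ consists of the Koszul relations of degree at most $s$,
\[
b = \max \{ 0,\ 3h(s)-h(s-1) \}, \qquad c = \max \{ 0,\ h(s-1)-3h(s) \},
\]
and $a$ is determined by the ranks. There is no restriction on the degrees. Thus in three variables the four-generated ideals of \cite{MMR1} are the only ones with non-Koszul ghost terms.

In Section 2 we restate the theorem as a maximal rank problem for sections of the tangent bundle of $\proj{2}$, as is customary for the Minimal Resolution conjecture for points (cf.\ \cite{HS}). It is then enough to exhibit one good choice of forms. We find it by deforming forms that have many common zeros. The first $p$ forms, for a suitable $p$, will be maximal minors of a general Hilbert--Burch matrix, and in the degree that matters they will impose exactly the conditions of vanishing on the corresponding set of points $Z$. Each later form will remove some of these points. The tangent bundle has rank two, so a form may leave one condition unused, and these conditions have to be matched in pairs. The matching is what fails for $r=4$ (Remark \ref{why four}).

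Section 3 contains the facts about $Z$ that we need. They rest on Harris' uniform position theorem and on the classical lifting of monomial ideals to sets of lattice points. In Section 4 we construct the first $p$ forms. Their syzygy bundle is a general prioritary bundle, so we can compute its cohomology by the method of elementary modifications, which comes from \cite{HL} and \cite{GH}. For stable bundles the vanishing we need is a special case of a theorem of Coskun, Huizenga and Kopper \cite{CHK}. Our bundles need not be stable, so we give a direct argument. Ideals generated by the lowest degree forms through general points were studied, for a different purpose, in \cite{GKT}.

The main theorem is proved in Section 5. In Section 6 we apply it to forms of equal degree and to compressed algebras. Our methods are special to the plane, and we make no claim about $n \geq 4$.

\section{Ghost terms and a maximal rank problem}

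From now on $R = k[x,y,z]$, where $k$ has characteristic zero. Extending the field, we may assume that it is algebraically closed. Let $I = (F_1,\dots,F_r)$ be minimally generated by $r \geq 3$ general forms of degrees $2 \leq d_1 \leq \dots \leq d_r$, and let $A = R/I$. We write $h$ for the Hilbert function of $A$ and $s$ for the largest integer with $h(s) \neq 0$. Note that $d_r \leq s+1$. We write $h_p$ for the Hilbert function of $R/(F_1,\dots,F_p)$, and $\delta_p(i) = \Delta h_p(i) = h_p(i)-h_p(i-1)$.

Anick's theorem \cite{anick} says that on a quotient of $R$ by general forms, multiplication by one more general form has maximal rank in every degree. Since $h_p(i)>0$ for $0 \leq i \leq s$, it gives
\begin{equation} \label{anick}
h_p(i) = h_{p-1}(i) - h_{p-1}(i-d_p) \qquad \hbox{for } i \leq s .
\end{equation}
Thus $h$ and $s$ are known. Anick's theorem also allows us to apply \cite[Theorem 3.15]{MMR2}, by which all summands of degree at most $s+i-2$ in the $i$-th free module are Koszul. Because $d_1+d_2+d_3 \geq s+3$, this says that the minimal free resolution of $I$ has the form
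\begin{equation} \label{shape}
0 \rightarrow
\begin{array}{c} R(-s-2)^{c} \\ \oplus \\ R(-s-3)^{h(s)} \end{array}
\rightarrow
\begin{array}{c} {\mathbb K} \oplus R(-s-1)^{a} \\ \oplus \\ R(-s-2)^{b} \end{array}
\rightarrow \bigoplus_{i=1}^r R(-d_i) \rightarrow I \rightarrow 0,
\end{equation}
where ${\mathbb K}$ is the sum of the $R(-d_i-d_j)$ with $i<j$ and $d_i+d_j \leq s$. The Hilbert series and the ranks give
\begin{equation} \label{relations}
b-c = 3h(s)-h(s-1), \qquad a = r-1+h(s-1)-2h(s) - \rk {\mathbb K}.
\end{equation}
The ghost terms between the first two free modules are Koszul \cite[Proposition 3.10]{MMR2}. So what remains is the following.

\begin{question}
Can $b$ and $c$ both be positive?
\end{question}

For $r=3$ they cannot. For $r=4$ they can, and the Betti numbers are given in \cite{MMR1}. Our main result covers all other cases.

\begin{theorem} \label{main}
Let $I \subset k[x,y,z]$ be minimally generated by $r \geq 5$ general forms of degrees at least $2$. Then the minimal free resolution of $I$ is (\ref{shape}), with $a$ as in (\ref{relations}) and
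\[
b = \max \{ 0,\ 3h(s)-h(s-1) \}, \qquad c = \max \{ 0,\ h(s-1)-3h(s) \}.
\]
In particular, $I$ has no non-Koszul ghost terms.
\end{theorem}

The number $c$ is the dimension of the socle of $A$ in degree $s-1$, which is the kernel of
\[
\mu : A_{s-1} \rightarrow (A_s)^3, \qquad f \mapsto (xf,yf,zf).
\]
Hence Theorem \ref{main} says exactly that $\mu$ has maximal rank.

Let $\cQ = T_{\proj{2}}(-1)$, so that there is an exact sequence $0 \to \cO(-1) \to \cO^3 \to \cQ \to 0$, and put
\[
W_e = H^0(\cQ(e)) = (R_e)^3/R_{e-1}\cdot(x,y,z).
\]
For $e \geq -1$ the bundle $\cQ(e)$ has no higher cohomology and $\dim W_e = (e+1)(e+3)$. We write $\cQ_q$ for the fiber at a point $q$, and we identify it, up to a scalar, with the fiber of any twist of $\cQ$. Put $e_j = s-d_j$. For {\em any} forms $F = (F_1,\dots,F_r)$ of degrees $d_1,\dots,d_r$ we have a map
\[
M(F) : \bigoplus_{j=1}^r W_{e_j} \rightarrow W_s, \qquad (\tau_j) \mapsto \sum F_j \tau_j .
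\]
It depends linearly on $F$, and for general $F$ its cokernel is $\coker \mu$. Finally, let
\[
w_p = 3h_p(s)-h_p(s-1) = 2h_p(s)+\delta_p(s).
\]
By semicontinuity, Theorem \ref{main} will follow once we find one $F$ with
\begin{equation} \label{goal}
\dim \coker M(F) \leq \max \{0,w_r\}.
\end{equation}

\section{Some observations on points in the plane}

We will use Bertini's theorem in the following form. If ${\mathcal Hom}(\cA,\cB)$ is globally generated, then for a general map of vector bundles $\cA \to \cB$ the locus where the rank is at most $\rho$ is empty or has codimension $(\rk \cA-\rho)(\rk \cB-\rho)$, and it is smooth where the rank equals $\rho$.

Let $\cA$ and $\cB$ be direct sums of line bundles on $\proj{2}$ such that $\rk \cB = \rk \cA+1$, $c_1(\cA) = c_1(\cB)$, and ${\mathcal Hom}(\cA,\cB)$ is globally generated. A general map $\Phi : \cA \to \cB$ drops rank on a finite reduced scheme $Z$, and its maximal minors give an exact sequence
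\[
0 \rightarrow \cA \stackrel{\Phi}{\longrightarrow} \cB \rightarrow \cI_Z \rightarrow 0 .
\]
If $Z$ is not empty we call it a {\em general determinantal set}. Its Hilbert function $h_Z$ and its cardinality $N$ are determined by $\cA$ and $\cB$. A general complete intersection is an example.

\begin{lemma} \label{monodromy}
The variety of pairs consisting of a map $\Phi$ with finite reduced degeneracy locus $Z$, and an ordering of $Z$, is irreducible.
\end{lemma}

\begin{proof}
We have to show that the monodromy group of the family of sets $Z$ is the full symmetric group. A general matrix with entries of the same degrees in four variables defines a smooth curve in $\proj{3}$. This curve is arithmetically Cohen--Macaulay, hence connected. Its transversal plane sections belong to our family, and by the uniform position theorem \cite[Chapter III, \S 1]{ACGH} their monodromy group is already the full symmetric group.
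\end{proof}

Consequently, for general $\Phi$, a constructible condition on $\Phi$ and an ordered $l$-tuple of distinct points of $Z$ holds for all such tuples or for none. The same is true if the condition also involves some general forms. We refer to this as {\em uniform position}. For instance, every $S \subset Z$ has Hilbert function $\min \{ |S|, h_Z(i) \}$. It follows that
\begin{equation} \label{separators}
\begin{array}{l}
\hbox{if $|S| < h_Z(i)$, then some form of degree $i$ vanishes on $S$} \\
\hbox{and at no other point of $Z$.}
\end{array}
\end{equation}

\begin{lemma} \label{specialize}
Let $Z$ be a general determinantal set, and let $Z_0$ be any reduced set of points with the same Hilbert function. If an open condition on $l$-tuples of distinct points of $\proj{2}$ holds for some tuple in $Z_0$, then it holds for every tuple in $Z$.
\end{lemma}

\begin{proof}
Let $\Phi_0 : \cA_0 \to \cB_0$ be a Hilbert--Burch matrix of $Z_0$. The equality of Hilbert functions gives $\cA \oplus \cB_0 \cong \cA_0 \oplus \cB$. Hence $\Phi_0 \oplus {\rm id}_{\cB}$ can be viewed as an element of the vector space $\Hom(\cA \oplus \cB_0, \cB \oplus \cB_0)$. The finite reduced degeneracy loci form an \'etale cover of an open subset of this space, so the condition holds for some tuple in the degeneracy locus of a general element. For a general element the block $\cB_0 \to \cB_0$ is invertible, and eliminating it leaves a general element of $\Hom(\cA,\cB)$ with the same degeneracy locus. Now apply uniform position.
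\end{proof}

We say that a finite set $S$ {\em imposes independent conditions} on $W_e$ if the restriction map $W_e \to H^0(\cQ(e)|_S)$ is surjective. The restriction map to $Z$ factors through $(R/I_Z)_e^3/(R/I_Z)_{e-1}$, so its rank is at most
\[
v = 3h_Z(e)-h_Z(e-1).
\]

\begin{definition} \label{good}
Let $e \geq 0$, let $v$ be as above, and let $m = \lfloor v/2 \rfloor$. We say that $Z$ is {\em $e$-good} if the following hold.
\begin{itemize}
\item[(G1)] Any subset of $Z$ with at most $m$ points imposes independent conditions on $W_e$.
\item[(G2)] If $v$ is odd then $N \geq m+2$, and for each $S \subset Z$ with $|S|=m$ and each $q \in Z \setminus S$, the values at $q$ of the elements of $W_e$ vanishing on $S$ form a line $\ell_e(S,q) \subset \cQ_q$. Moreover $\ell_e(S,q) \neq \ell_e(S',q)$ whenever $|S \cup S'| = m+1$ and $q \notin S \cup S'$.
\end{itemize}
\end{definition}

For general points, (G1) is a form of the classical ideal generation theorem in $\proj{2}$ (cf.\ \cite{GM}). We will check both conditions on lattice points. We view $\NN^2$ as a subset of the affine plane $z=1$, ordered componentwise. For $\Lambda \subset \NN^2$ we write $\Lambda_e$ and $\Lambda_{\leq e}$ for the sets of $(i,j) \in \Lambda$ with $i+j=e$ and $i+j \leq e$. Recall that if $\Lambda$ is a finite order ideal then it is a lifting of the corresponding monomial ideal, and its Hilbert function in degree $e$ is $|\Lambda_{\leq e}|$.

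\begin{lemma} \label{lattice}
Let $\Lambda$ be $\NN^2$ or a rectangle $\{0,\dots,d_1-1\} \times \{0,\dots,d_2-1\}$ with $d_1,d_2 \geq 2$. Assume that $e=0$ or $|\Lambda_e| \geq 2$. Put $v = 2|\Lambda_{\leq e}|+|\Lambda_e|$ and $m = \lfloor v/2 \rfloor$.
\begin{itemize}
\item[(a)] Some set $S \subset \Lambda$ of $m$ points imposes independent conditions on $W_e$.
\item[(b)] If $v$ is odd, there are two such sets $S,S'$ with $|S \cup S'| = m+1$, a point $q \in \Lambda$ outside them, and $\sigma,\sigma' \in W_e$ vanishing on $S,S'$ respectively, such that $\sigma(q)$ and $\sigma'(q)$ are linearly independent.
\end{itemize}
For $\Lambda = \NN^2$ all these points can be taken in $\Lambda_{\leq e+1}$, except that $q = (e,2)$ when $e \geq 2$.
\end{lemma}

\begin{proof}
On the affine plane, $W_e$ is the space of pairs $(f-xg,\, f'-yg)$, where $f,f',g$ are polynomials of degree at most $e$. If $e=0$, take $S = \{(1,0)\}$, $S' = \{(0,1)\}$, $q = (0,0)$, $\sigma = (x-1,y)$ and $\sigma' = (x,y-1)$.

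Now let $\Lambda_e = \{\nu_1,\dots,\nu_\delta\}$, where $\delta \geq 2$ and $\nu_{l+1} = \nu_l+(-1,1)$. For $l<\delta$ the point $\omega_l = \nu_l+(0,1) = \nu_{l+1}+(1,0)$ lies in $\Lambda$. If $\nu_l = (i,j)$, put
\[
\sigma_l = \binom{x}{i}\binom{y}{j} \cdot (x-i,\ y-j) \in W_e .
\]
The value of $\sigma_l$ at a lattice point $\omega$ is a non-zero multiple of $\omega-\nu_l$ if $\omega \geq \nu_l$, and is zero otherwise. So all $\sigma_l$ vanish on $\Lambda_{\leq e}$. At $\omega_l$ only $\sigma_l$ and $\sigma_{l+1}$ are non-zero, and their values there are independent. The pairs $(f,f')$ take arbitrary values on $\Lambda_{\leq e}$. Hence
\[
\Lambda_{\leq e} \cup \{ \omega_l : l \in L \}
\]
imposes independent conditions whenever $L$ contains no two consecutive integers.

If $\delta$ is even, take $L = \{1,3,\dots,\delta-1\}$. If $\delta$ is odd, define $S$ by $L = \{2,4,\dots,\delta-1\}$, and obtain $S'$ by replacing $\omega_2$ with $\omega_1$. Then $\sigma_1$ vanishes on $S$ and $\sigma_3$ vanishes on $S'$. Their values at $q = \nu_1+(0,2) = \nu_3+(2,0)$ are independent.
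\end{proof}

\begin{proposition} \label{goodness}
A general determinantal set $Z$ is $e$-good in each of the following cases.
\begin{itemize}
\item[(a)] $Z$ is a complete intersection of type $(d_1,d_2)$, with $d_1,d_2 \geq 2$ and $0 \leq e \leq d_1+d_2-3$.
\item[(b)] We have $2N > (e+2)^2$ and $h_Z(i) = \min \{ N, \binom{i+2}{2} \}$ for $0 \leq i \leq e+1$, and at least one of the following holds: $h_Z(e+2)=N$, or $e \leq 1$, or $\Delta h_Z(e+2) \geq 3$.
\end{itemize}
\end{proposition}

\begin{proof}
The conclusions of Lemma \ref{lattice} are open conditions on the points involved. Suppose that they hold, with $v = 3h_Z(e)-h_Z(e-1)$, for some points of a set $Z_0$ with Hilbert function $h_Z$. By Lemma \ref{specialize} they then hold for all choices of points in $Z$, which gives (G1). If $v=2m+1$, the restriction map to $S \cup \{q\}$ has rank at most $2m+1$, so the space $\ell_e(S,q)$ has dimension at most one. Thus (G2) follows as well. It remains to find $Z_0$.

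In case (a) take the rectangle. In case (b) we have $v = (e+2)^2-1$, so $N \geq m$, and $N \geq m+2$ if $v$ is odd. If $h_Z(e+2)=N$ then $Z$ has the Hilbert function of $N$ general points, and we take these for $Z_0$. Otherwise $\Delta h_Z(i) = i+1$ for $i \leq e+1$, and we take the order ideal
\[
Z_0 = \{ (i,j) \in \NN^2 : j < \Delta h_Z(i+j) \},
\]
which lifts the lex-segment ideal with Hilbert function $\Delta h_Z$. It contains all lattice points with $i+j \leq e+1$, and it contains $(e,2)$ if $\Delta h_Z(e+2) \geq 3$.
\end{proof}

\section{Forms with many common zeros}

A torsion-free sheaf $\cE$ on $\proj{2}$ is {\em prioritary} if $\Ext^2(\cE,\cE(-1)) = 0$. Hirschowitz and Laszlo \cite{HL} proved that the stack of prioritary sheaves with given rank and Chern classes is smooth and irreducible (see also \cite{walter}). Suppose that a family of prioritary sheaves over a smooth irreducible base is {\em complete}, i.e.\ its Kodaira--Spencer map is surjective. Then the base maps onto a dense open substack. So an open property holds for the general member of the family as soon as it holds for one prioritary sheaf with the same invariants.

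In the next proposition $s$ and the $d_j$ are arbitrary integers subject to the stated conditions.

\begin{proposition} \label{prefix}
Let $p \geq 3$ and $2 \leq d_1 \leq \dots \leq d_p \leq s$. Put $e_j = s-d_j$ and
\[
g(i) = \dim R_i - \sum_{j=1}^p \dim R_{i-d_j}.
\]
Write $3g(s)-g(s-1) = 2N-\varepsilon$ with $\varepsilon \in \{1,2\}$. Assume that $N>0$, that $\Delta g(s)<0$, and that $g(u-1) \leq N \leq g(u)$ for some $u \geq d_p-1$. Then there is a general determinantal set $Z$ with
\[
h_Z(i) = g(i) \ \hbox{ for } i<u, \qquad h_Z(i) = N \ \hbox{ for } i \geq u,
\]
whose matrix has maximal minors $F_1,\dots,F_p$ of degrees $d_1,\dots,d_p$ with the following properties.
\begin{itemize}
\item[(a)] The map $\bigoplus_{j \leq p} W_{e_j} \to W_s$ given by the $F_j$ has image $H^0(\cI_Z \otimes \cQ(s))$, which has codimension $2N$. Its kernel $K$ has dimension $\varepsilon$.
\item[(b)] Let $G_1,\dots,G_p$ be general forms of degrees $d_1,\dots,d_p$. Then for every $q \in Z$ the map $K \to \cQ_q$, $(\tau_j) \mapsto \sum G_j(q)\tau_j(q)$, is injective.
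\end{itemize}
\end{proposition}

\begin{proof}
Put $\beta = N-g(u-1)$ and $\gamma = g(u)-N$. Choose $\alpha,\alpha' \geq 0$ with $\alpha-\alpha' = p-1+\gamma-\beta$, and let
\[
\cA = \cO(-u-1)^{\alpha} \oplus \cO(-u-2)^{\beta}, \qquad \cC = \cO(-u)^{\gamma} \oplus \cO(-u-1)^{\alpha'},
\]
\[
\cD = \bigoplus_{j=1}^p \cO(-d_j), \qquad \cB = \cC \oplus \cD .
\]
Since $d_p \leq u+1$, the bundle ${\mathcal Hom}(\cA,\cB)$ is globally generated, and for $i \geq u-1$ the function $g$ is a polynomial with second difference $1-p$. In particular $g(u+1) = N+2\gamma+\beta+1-p$. It follows that the function
\[
\dim R_i - h^0(\cB(i)) + h^0(\cA(i))
\]
equals $g(i)$ for $i<u$, and equals $N$ for $i=u$ and $i=u+1$. For $i \geq u$ it is a polynomial of degree at most one, because $\rk \cB = \rk \cA+1$. So it is constant for $i \geq u$. Thus $c_1(\cA)=c_1(\cB)$, and a general $\Phi : \cA \to \cB$ defines a general determinantal set $Z$ with the stated Hilbert function.

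Let $\Psi : \cA \to \cC$ be the first component of $\Phi$. As $\rk \cA - \rk \cC = p-1 \geq 2$, Bertini's theorem shows that $\Psi$ is surjective. Its kernel $\cE$ is a bundle of rank $p-1$, and the Snake Lemma gives an exact sequence
\begin{equation} \label{syzygy bundle}
0 \rightarrow \cE \rightarrow \cD \rightarrow \cI_Z \rightarrow 0 .
\end{equation}
The last map is given by $p$ signed maximal minors $F_1,\dots,F_p$ of $\Phi$. Note that
\[
\chi(\cE \otimes \cQ(s)) = \sum_{j=1}^p \dim W_{e_j} - \dim W_s + 2N = \varepsilon .
\]

\medskip

\noindent {\bf Claim:} For general $\Psi$ the sheaf $\cE \otimes \cQ(s)$ has no higher cohomology. Moreover, there are a point $q$ and a linear form $\lambda$ on the fiber $\cE_q$ such that the induced map $H^0(\cE \otimes \cQ(s)) \to \cQ_q$ is injective.

\medskip

We first check that the bundles $\cE$ form a complete family of prioritary sheaves. The groups $\Ext^2(\cC,\cA)$, $\Ext^2(\cC,\cC(-1))$ and $\Ext^2(\cA,\cA(-1))$ are zero, since only line bundles of degree at least $-2$ are involved. From $0 \to \cE \to \cA \to \cC \to 0$ we get
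\[
\Ext^1(\cE,\cA) = \Ext^1(\cE,\cC(-1)) = \Ext^2(\cE,\cA(-1)) = 0 .
\]
The last two vanishings show that $\cE$ is prioritary. The Kodaira--Spencer map is the composition $\Hom(\cA,\cC) \to \Hom(\cE,\cC) \to \Ext^1(\cE,\cE)$. It is surjective because $\Ext^1(\cC,\cC)$ and $\Ext^1(\cE,\cA)$ vanish. So it suffices to verify the Claim for one prioritary sheaf $\cE'$ with the invariants of $\cE$, at a point where $\cE'$ is locally free.

Let $\cE_0 = \bigoplus_{i=1}^{p-1} \cO(-b_i)$, where $\sum b_i = \sum d_j$ and the $b_i$ differ from each other by at most one. We have
\[
\Delta g(s) = \sum d_j - (p-1)(s+1) < 0 .
\]
Hence all $b_i \leq s+1$, and some $b_i \leq s$. So $\cE_0 \otimes \cQ(s)$ has no higher cohomology, and its space of sections $V = \bigoplus W_{s-b_i}$ is not zero. Putting $n = c_2(\cE)-c_2(\cE_0)$, we have $\dim V = 2n+\varepsilon$, and so $n \geq 0$.

A point $q$ and a non-zero linear form $\lambda$ on the fiber of $\cE_0$ at $q$ give a map $V \to \cQ_q$. We choose such pairs $(q,\lambda)$ as follows. For each $i$, take $\lfloor \frac12 \dim W_{s-b_i} \rfloor$ general points, with $\lambda$ the $i$-th projection. By Lemma \ref{lattice} these impose independent conditions. In each summand of odd dimension they leave one section $\sigma_i$, up to a scalar. Group these summands in pairs. For a pair $\{i,j\}$, take a further general point $q$ and let $\lambda$ be the sum of the two projections. We may assume that $\sigma_i(q)$ and $\sigma_j(q)$ are independent, after moving the points attached to $i$ by a general projectivity that fixes $q$. If one summand remains unpaired, take for it a last point, at which its section does not vanish.

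We have now chosen $n+1$ pairs, at distinct points. The first $n$ of them give a surjective map on $V$, and all of them together give an injective map. Let $\cE' \subset \cE_0$ be the subsheaf of colength $n$ defined by the first $n$ pairs. It has the invariants of $\cE$. It is prioritary, since $\Ext^2(\cE',\cE'(-1))$ is dual to
\[
\Hom(\cE',\cE'(-2)) \subset \Hom(\cE_0,\cE_0(-2)) = 0 .
\]
By construction $\cE' \otimes \cQ(s)$ has no higher cohomology, and the last pair is injective on its sections. This proves the Claim.

Part (a) follows by tensoring (\ref{syzygy bundle}) with $\cQ(s)$, and $K = H^0(\cE \otimes \cQ(s))$. For (b), consider
\[
Y = \{ (\Phi,q) : \Phi(q) \hbox{ is not injective} \} \subset \Hom(\cA,\cB) \times \proj{2} .
\]
By global generation, $Y$ is irreducible of codimension two. Let $Y' \subset Y$ be the open subset where $\Psi$ is surjective, $\cE \otimes \cQ(s)$ has no higher cohomology, and some linear form on $\cD_q$ induces an injection $H^0(\cE \otimes \cQ(s)) \to \cQ_q$.

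To see that $Y'$ is not empty, take $\Psi$, $q$ and $\lambda$ as in the Claim. By global generation there is a map $\cA \to \cD$ whose restriction to the fiber $\cE_q$ has kernel exactly $\ker \lambda$. This kernel is not zero, since $\rk \cE \geq 2$, so the resulting pair $(\Phi,q)$ lies in $Y'$. Therefore $\dim (Y \setminus Y') < \dim \Hom(\cA,\cB)$, and for general $\Phi$ we have $(\Phi,q) \in Y'$ for all $q \in Z$. Finally, general forms $G_j$ give a general linear form on $\cD_q$ at each point of $Z$.
\end{proof}

\section{The proof of the main theorem}

We return to the notation of Section 2 and assume $r \geq 5$. We first dispose of three easy cases.

If $\delta_r(s) \geq 0$, then by Anick's theorem a general linear form is injective on $A_{s-1}$, so $\mu$ is injective.

If $d_r = s+1$, let $J$ be generated by the $F_j$ of degree at most $s$. Then $R/J$ agrees with $A$ up to degree $s$, and $(R/J)_{s+1} \neq 0$. Either $R/J$ has positive depth, or (\ref{shape}) applies to it. In both cases it has no socle in degree $s-1$, so $\mu$ is injective.

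If $d_r \leq s = 2$, then $I$ is generated by five general quadrics. The pairing $A_1 \times A_1 \to A_2 \cong k$ is then non-degenerate, so $\mu$ is bijective.

From now on we assume
\[
\delta_r(s)<0, \qquad d_r \leq s, \qquad s \geq 3 .
\]
The numbers $s$, $h_p(i)$ and $w_p$ keep their meaning, but the letters $F_j$ will now denote the special forms that we construct. For $j \geq 3$ we put $v_j = w_{j-1}-w_j$ and $m_j = \lfloor v_j/2 \rfloor$. By (\ref{anick}),
\begin{equation} \label{vj}
v_j = 3h_{j-1}(e_j)-h_{j-1}(e_j-1).
\end{equation}

\begin{proposition} \label{choice}
There are an integer $p$ with $2 \leq p \leq r$, a general determinantal set $Z$ of $N$ points, and maximal minors $F_1,\dots,F_p$ of its matrix, of degrees $d_1,\dots,d_p$, with the following properties.
\begin{itemize}
\item[(1)] We have $\sum_{j \leq p} F_jW_{e_j} = H^0(\cI_Z \otimes \cQ(s))$, and this space has codimension $2N$ in $W_s$.
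\item[(2)] The number $\varepsilon = 2N-w_p$ is $0$, $1$ or $2$, and if it is $0$ then $p=2$. The kernel of $\bigoplus_{j \leq p} W_{e_j} \to W_s$ contains a subspace $K$ of dimension $\varepsilon$ for which Proposition \ref{prefix}(b) holds.
\item[(3)] For each $j>p$ we have $v_j = 3h_Z(e_j)-h_Z(e_j-1)$, and $Z$ is $e_j$-good.
\item[(4)] If $p<r$ then $N-m_{p+1} < h_Z(d_{p+1})$.
\end{itemize}
\end{proposition}

\begin{proof}
We distinguish two cases.

\medskip

\noindent {\bf Case 1.} Suppose that $s \geq d_1+d_2-1$. Take $p=2$, and let $Z$ be the complete intersection of two general forms $F_1,F_2$. Then $h_Z=h_2$ and $h_2(s-1) = h_2(s) = N$. This gives (1), and (2) with $\varepsilon=0$ and $K=0$.

Since $h_3(s) = N-h_2(e_3)$ is positive, we have $e_j \leq e_3 \leq d_1+d_2-3$ for all $j \geq 3$. So $Z$ is $e_j$-good by Proposition \ref{goodness}(a). The function $h_3$ is symmetric and unimodal with center $(d_1+d_2+d_3-3)/2$, and $h_3(s)-h_3(s-d_4) = h_4(s)>0$. Hence $2s-d_4 < d_1+d_2+d_3-3$, and so $s<d_3+d_4$. Thus $e_j<d_3$ for $j \geq 4$, and (3) follows from (\ref{vj}). For (4), the symmetry of $\delta_2$ gives
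\[
N-h_2(d_3) = h_2(d_1+d_2-3-d_3) \leq h_2(e_3-2) < h_2(e_3) \leq m_3 .
\]

\medskip

\noindent {\bf Case 2.} Suppose that $s \leq d_1+d_2-2$. Then $e_j \leq d_1-2$ for $j \geq 2$, so $v_j = (e_j+1)(e_j+3)$ for $j \geq 3$. For $0 \leq i \leq s$, the function $h_p$ is the function $g$ of Proposition \ref{prefix}, and
\[
\delta_p(i) = i+1-\sum_{j \leq p} \max \{0,\ i+1-d_j\}.
\]
This is concave in $i$, and $\delta_p(0)=1$. So if $\delta_p(i)>0$ then $h_p$ is strictly increasing up to $i$. Put
\[
N_p = \lfloor w_p/2 \rfloor+1, \qquad H_p(i) = \max_{i' \leq i} h_p(i') .
\]
Note that $\delta_p(s)<0$ implies $N_p \leq h_p(s)$. Let $p$ be the least index such that $\delta_p(s)<0$ and
\begin{equation} \label{stop}
\hbox{either} \quad p=r \quad \hbox{or} \quad N_p-m_{p+1} < H_p(d_{p+1}) .
\end{equation}
It exists because $\delta_r(s)<0$. We have $p \geq 3$, because $\delta_2(s) = d_1+d_2-1-s \geq 1$. Put $N=N_p$ and $e=e_p$.

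\medskip

\noindent {\bf Claim:} We have $\delta_p(d_p-1)>0$, $N>h_p(d_p-2)$, and
\[
2N \geq 2h_p(d_p-1)-\max\{2,\ e-1\}.
\]

\medskip

Suppose first that $\delta_{p-1}(s)<0$. By the minimality of $p$ we have $N_{p-1}-m_p \geq H_{p-1}(d_p)$. Then $h_{p-1}(s) \geq N_{p-1} > H_{p-1}(d_p)$. So $h_{p-1}$ increases somewhere after $d_p$, and hence it is strictly increasing up to $d_p$. It agrees with $h_p$ below $d_p$, and
\[
N \geq N_{p-1}-m_p-1 \geq h_{p-1}(d_p)-1 \geq h_p(d_p-1).
\]
This gives the Claim.

Suppose next that $\delta_{p-1}(s) \geq 0$. We have $\delta_p(s) = \delta_{p-1}(s)-(e+1)$, and $\delta_p(s-i) = \delta_p(s)+(p-1)i$ for $0 \leq i \leq e+1$. Since $2N \geq 2h_p(s)+\delta_p(s)+1$, summing these differences gives
\[
2\bigl(N-h_p(d_p-1)\bigr) \geq (2e+3)\,\delta_p(s)+(p-1)e(e+1)+1 .
\]
If $p \geq 4$ we use $\delta_p(s) \geq -(e+1)$. The right side is then at least $(e+1)(e-3)+1 \geq -3$. So $N \geq h_p(d_p-1)-1$, while $\delta_p(d_p-1) \geq 2$. If $p=3$ then $\delta_p(s) \geq -e$. The right side is then at least $1-e$, while $\delta_p(d_p-1) \geq e+2$. In both cases the Claim follows.

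We deduce that
\begin{equation} \label{N big}
2N>d_1^2 .
\end{equation}
Indeed, $h_p(d_p-1) \geq h_p(d_1-1) = \binom{d_1+1}{2}$ and $e \leq d_1-2$, which is enough if $d_1 \geq 3$. If $d_1=2$ then $d_2=d_p=s \geq 3$, so $h_p(d_p-1) \geq 5$ and $N \geq 4$.

Let $u$ be the least integer with $h_p(u) \geq N$. By the Claim and the inequality $N \leq h_p(s)$ we have $d_p-1 \leq u \leq s$. So Proposition \ref{prefix} applies, and gives (1) and (2). The set $Z$ has Hilbert function $h_Z(i) = \min\{N,H_p(i)\}$ for $i \leq s$, so (4) follows from (\ref{stop}).

For (3), let $j>p$. By (\ref{N big}) and $e_j \leq d_1-2$, the first two hypotheses of Proposition \ref{goodness}(b) hold for $e_j$, and $3h_Z(e_j)-h_Z(e_j-1) = v_j$. If $h_Z(e_j+2)<N$ then $u \geq e_j+3$, so $\delta_p(e_j+3)>0$. Concavity then gives
\[
2\Delta h_Z(e_j+2) = 2\delta_p(e_j+2) \geq \delta_p(e_j+1)+\delta_p(e_j+3) \geq e_j+3 .
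\]
Hence $\Delta h_Z(e_j+2) \geq 3$ if $e_j \geq 2$, and so $Z$ is $e_j$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p$, $Z$, $K$ and $F_1,\dots,F_p$ as in Proposition \ref{choice}, and fix general forms $G_1,\dots,G_p$ of degrees $d_1,\dots,d_p$. We will choose the remaining forms, and then deform all the forms so that (\ref{goal}) holds.

Put $Z_p=Z$. For $j=p+1,\dots,r$, choose $S_j \subset Z_{j-1}$ with $\min\{m_j,|Z_{j-1}|\}$ elements and put $Z_j = Z_{j-1} \setminus S_j$. By (4) we have $|Z_j|<h_Z(d_j)$. So by (\ref{separators}) there is a form $F_j$ of degree $d_j$ that vanishes on $Z_j$ and at no other point of $Z$. By (G1), the space $F_jW_{e_j}$ maps onto $H^0(\cQ(s)|_{S_j})$. Starting from (1), induction on $j$ gives
\begin{equation} \label{image}
\sum_{i \leq j} F_iW_{e_i} = H^0(\cI_{Z_j} \otimes \cQ(s)) \qquad \hbox{for } p \leq j \leq r .
\end{equation}
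Let $T=Z_r$. Then $\coker M(F) = H^0(\cQ(s)|_T)$, and we are done if $T$ is empty. So assume that it is not. Then $|S_j|=m_j \geq 1$ for all $j>p$. If $O$ is the set of $j>p$ for which $v_j$ is odd, then
\begin{equation} \label{count}
w_r = 2N-\varepsilon-\sum_{j>p} v_j = 2|T|-\varepsilon-|O| .
\end{equation}

For $j \in O$ and $q \in T$, put $\ell_j(q) = \ell_{e_j}(S_j,q)$. Choose $\sigma_j \in W_{e_j}$ that vanishes on $S_j$ and spans $\ell_j(q)$ at every $q \in T$. Then $F_j\sigma_j$ vanishes on $Z_{j-1}$. By (\ref{image}), the kernel of $M(F)$ contains an element of the form
\[
\kappa_j = (\tau_1,\dots,\tau_{j-1},\sigma_j,0,\dots,0).
\]
It also contains $K$. Let $L(q) \subset \cQ_q$ be the image of $K$ under the map of Proposition \ref{prefix}(b). It has dimension $\varepsilon$.

\medskip

\noindent {\bf Claim:} Let $q \in T$.
\begin{itemize}
\item[(i)] If $\varepsilon=1$, then $\ell_j(q) \neq L(q)$ for all $j \in O$.
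\item[(ii)] If $|T| \geq 2$ or $\varepsilon=0$, then $\ell_j(q) \neq \ell_i(q)$ for all distinct $i,j \in O$.
\end{itemize}

\medskip

In (i) there is a point of $Z$ outside $S_j \cup \{q\}$, by (G2). In (ii) there is a point of $Z$ outside $S_i \cup S_j \cup \{q\}$. This is clear if $|T| \geq 2$. If $\varepsilon=0$ then $p=2$, and since $r \geq 5$ there is a third non-empty set $S_l$. In either case, exchange one point of $S_j$ for this extra point, to get a set $S'_j$. By (G2) the lines $\ell_{e_j}(S_j,q)$ and $\ell_{e_j}(S'_j,q)$ are distinct. So one of them differs from $L(q)$ in case (i), and from $\ell_i(q)$ in case (ii). By uniform position both do. This proves the Claim.

Fix $q_0 \in T$. Assign as many elements of $O$ as possible to points of $T$, with at most $2-\varepsilon$ of them at $q_0$ and at most two at each other point. The number of assigned elements is $\min\{|O|,\ 2|T|-\varepsilon\}$. If $j$ is assigned to $q$, let $G_j$ be a form of degree $d_j$ that vanishes on $T \setminus \{q\}$ but not at $q$. It exists by (\ref{separators}). For the other $j>p$ let $G_j=0$.

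Consider in $H^0(\cQ(s)|_T)$ the sections $G_j\sigma_j$, for the assigned $j$, together with the sections $\sum_{i \leq p} G_i\tau_i$, where $(\tau_i)$ runs over a basis of $K$. These are linearly independent. Indeed, by the Claim, evaluating a relation at $q_0$ shows that it involves neither $K$ nor the indices assigned to $q_0$. Evaluating it at the other points then shows that it is trivial. The number of these sections is
\[
\rho = \min \{ \varepsilon+|O|,\ 2|T| \}.
\]

For a scalar $\theta \neq 0$ let
\[
G^\theta = (G_1,\dots,G_p,\ \theta G_{p+1},\ \theta^2G_{p+2},\dots,\theta^{r-p}G_r).
\]
The restriction of $M(G^\theta)$ to $K$ does not depend on $\theta$, and $\theta^{p-j}M(G^\theta)\kappa_j$ is a polynomial in $\theta^{-1}$ with constant term $G_j\sigma_j$. Hence for general $\theta$ the map
\[
\ker M(F) \rightarrow \coker M(F)
\]
induced by $M(G^\theta)$ has rank at least $\rho$. It follows that for a general scalar $t$ the map $M(F+tG^\theta) = M(F)+tM(G^\theta)$ has rank at least $\rk M(F)+\rho$. By (\ref{count}), its cokernel has dimension at most
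\[
2|T|-\rho = \max\{0,w_r\}.
\]
This is (\ref{goal}), and the proof is complete.
\end{proof}

\begin{remark} \label{why four}
The hypothesis $r \geq 5$ is essential in part (ii) of the last Claim. Consider four forms of degrees $5,5,5,7$. Here $s=9$, and $Z$ is the complete intersection of two quintics. The sets $S_3$, $S_4$ and $T$ have $17$, $7$ and $1$ points. Now $\sigma_3 \wedge \sigma_4$ is a form of degree $7$ that vanishes at $24$ of the $25$ points of $Z$. By the Cayley--Bacharach theorem it vanishes at the last point too, so the two lines coincide there. And indeed this ideal has the ghost term $R(-11)$ (cf.\ \cite[Remark 3.9]{MMR2}).
\end{remark}

\begin{example}
If we add a general form of degree $9$ to the ideal of Remark \ref{why four}, the Hilbert function ends with $17,12,3$ and the ghost term disappears:
\[
0 \rightarrow R(-11)^3 \oplus R(-12)^3 \rightarrow R(-10)^{10} \rightarrow R(-5)^3 \oplus R(-7) \oplus R(-9) \rightarrow I \rightarrow 0 .
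\]
For five general forms of degree $42$ we have $s=74$, $h(73)=135$ and $h(74)=45$. So $\mu$ is bijective and the resolution is pure:
\[
0 \rightarrow R(-77)^{45} \rightarrow R(-75)^{49} \rightarrow R(-42)^5 \rightarrow I \rightarrow 0 .
\]
\end{example}

\section{Forms of equal degree and compressed algebras}

We first record two direct consequences of Theorem \ref{main}. Together with the case $r=4$ in \cite{MMR1}, the second one proves \cite[Conjecture 5.8]{MMR1} for $n=3$.

\begin{corollary}
Let $I$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $R/I$ is level if and only if $h(s-1) \leq 3h(s)$.
\item[(b)] If all the generators have the same degree, then the minimal free resolution of $I$ has no ghost terms.
\end{itemize}
\end{corollary}

\begin{proof}
The algebra is level exactly when $c=0$. In (b), the first syzygies have larger degree than the generators, and the last two free modules have no common summand because $bc=0$.
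\end{proof}

We now turn to the dual way of choosing a general Artinian algebra, in which one prescribes the socle instead of the generators. Let $\psi_1,\dots,\psi_m$ be general forms of degrees $c_1,\dots,c_m$ in three dual variables, and let $J \subset R$ be their annihilator. Then $R/J$ is a general {\em compressed} algebra. The problem of finding its Betti numbers was studied by M.\ Boij \cite{boij} in the level case, and Christensen and Veliche \cite{CV} studied the Tor algebras in codimension three and type two. For $m=1$ the structure theorem of Buchsbaum and Eisenbud \cite{BE} requires an odd number of generators, and this can force a ghost term. The next result shows that there is no such ghost term in any other type. The link with general forms used in the proof comes from \cite{MMR1} and \cite{MMN}.

\begin{corollary}
Assume that $R/J$ has type $m \geq 2$, i.e.\ that no $\psi_j$ is redundant. Let $u \geq 2$ be the initial degree of $J$, and put $n_0 = \dim J_u$ and $n_1 = \dim J_{u+1}$. Then the minimal free resolution of $J$ is
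\[
0 \rightarrow \bigoplus_{j=1}^m R(-c_j-3) \rightarrow
\begin{array}{c} R(-u-1)^{b} \\ \oplus \\ R(-u-2)^{a} \end{array}
\rightarrow
\begin{array}{c} R(-u)^{n_0} \\ \oplus \\ R(-u-1)^{c} \end{array}
\rightarrow J \rightarrow 0,
\]
where $b = \max\{0,\ 3n_0-n_1\}$, $c = \max\{0,\ n_1-3n_0\}$ and $a = m-1+n_1-2n_0$.
\end{corollary}

\begin{proof}
Choose $D>\max c_j+3$, and let $B = R/(F_1,F_2,F_3)$ be a general complete intersection of forms of degree $D$. It is Gorenstein with socle degree $\sigma = 3D-3$. For $i<D$ we can identify $B_{\sigma-i}$ with the dual of $R_i$, compatibly with the action of $R$. Thus the $\psi_j$ correspond to general forms $F_{j+3}$ of degrees $\sigma-c_j$, and $I = (F_1,\dots,F_{m+3})$ has $m+3 \geq 5$ minimal generators.

The module $J' = \Hom_k(R/I,k)(-\sigma)$ is the ideal $0:_B I$, and it agrees with $J$ in degrees less than $D$. In particular $s = \sigma-u$, $h(s)=n_0$ and $h(s-1)=n_1$. The minimal free resolution of $J'$ is dual to that of $R/I$, with a summand $R(-i)$ corresponding to $R(i-3D)$. The summands coming from $R$, from $F_1,F_2,F_3$ and from ${\mathbb K}$ acquire degree at least $D$. By Theorem \ref{main}, the others have the degrees in the statement, with the stated $b$ and $c$. Finally, $J$ and $J'$ have the same Betti numbers in degrees less than $D$, and $J$ has none in degrees greater than $\max c_j+3$. The value of $a$ follows from the ranks.
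\end{proof}

\begin{thebibliography}{99}

\bibitem{anick} D.\ Anick, {\em Thin algebras of embedding dimension three}, J.\ Algebra {\bf 100} (1986), 235--259.

\bibitem{ACGH} E.\ Arbarello, M.\ Cornalba, P.\ Griffiths and J.\ Harris, ``Geometry of Algebraic Curves, I,'' Springer, 1985.

\bibitem{boij} M.\ Boij, {\em Betti numbers of compressed level algebras}, J.\ Pure Appl.\ Algebra {\bf 134} (1999), 111--131.

\bibitem{BDL} M.\ Boij, E.\ Dannetun and S.\ Lundqvist, {\em Independence of generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.

\bibitem{BE} D.\ Buchsbaum and D.\ Eisenbud, {\em Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer.\ J.\ Math.\ {\bf 99} (1977), 447--485.

\bibitem{CV} L.W.\ Christensen and O.\ Veliche, {\em Generic local rings on a spectrum between Golod and Gorenstein}, arXiv:2105.13167.

\bibitem{CHK} I.\ Coskun, J.\ Huizenga and J.\ Kopper, {\em The cohomology of general tensor products of vector bundles on $\proj{2}$}, arXiv:2008.10695.

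\bibitem{dannetun} E.\ Dannetun, {\em Betti numbers of ideals generated by $n+1$ powers of general linear forms}, arXiv:2602.19978.

\bibitem{DGHMSSV} R.\ Diethorn, S.\ G\"unt\"urk\"un, A.\ Hardesty, P.\ Mete, L.\ \c{S}ega, A.\ Sobieska and O.\ Veliche, {\em Homological properties of rings defined by $n+1$ general quadrics in $n$ variables}, arXiv:2602.09939.

\bibitem{froberg} R.\ Fr\"oberg, {\em An inequality for Hilbert series of graded algebras}, Math.\ Scand.\ {\bf 56} (1985), 117--144.

\bibitem{FL} R.\ Fr\"oberg and S.\ Lundqvist, {\em Extremal Hilbert series}, arXiv:1711.01232.

\bibitem{GM} A.V.\ Geramita and P.\ Maroscia, {\em The ideal of forms vanishing at a finite set of points in $\proj{n}$}, J.\ Algebra {\bf 90} (1984), 528--555.

\bibitem{GKT} F.\ Gesmundo, L.\ Kayser and S.\ Telen, {\em Hilbert functions of chopped ideals}, arXiv:2307.02560.

\bibitem{GH} L.\ G\"ottsche and A.\ Hirschowitz, {\em Weak Brill--Noether for vector bundles on the projective plane}, in ``Algebraic Geometry (Catania, 1993/Barcelona, 1994),'' Dekker, 1998.

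\bibitem{HL} A.\ Hirschowitz and Y.\ Laszlo, {\em Fibr\'es g\'en\'eriques sur le plan projectif}, Math.\ Ann.\ {\bf 297} (1993), 85--102.

\bibitem{HS} A.\ Hirschowitz and C.\ Simpson, {\em La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\proj{n}$}, Invent.\ Math.\ {\bf 126} (1996), 467--503.

\bibitem{iarrobino} A.\ Iarrobino, {\em Inverse system of a symbolic power III: thin algebras and fat points}, Compositio Math.\ {\bf 108} (1997), 319--356.

\bibitem{MMR1} J.\ Migliore and R.M.\ Mir\'o-Roig, {\em On the minimal free resolution of $n+1$ general forms}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 355} (2003), 1--36.

\bibitem{MMR2} J.\ Migliore and R.M.\ Mir\'o-Roig, {\em Ideals of general forms and the ubiquity of the Weak Lefschetz property}, J.\ Pure Appl.\ Algebra {\bf 182} (2003), 79--107; numbering as in arXiv:math/0205133.

\bibitem{MMN} J.\ Migliore, R.M.\ Mir\'o-Roig and U.\ Nagel, {\em Minimal resolution of relatively compressed level algebras}, J.\ Algebra {\bf 284} (2005), 333--370.

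\bibitem{PR} K.\ Pardue and B.\ Richert, {\em Syzygies of semi-regular sequences}, Illinois J.\ Math.\ {\bf 53} (2009), 349--364.

\bibitem{walter} C.\ Walter, {\em Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces}, in ``Algebraic Geometry (Catania, 1993/Barcelona, 1994),'' Dekker, 1998.

\end{thebibliography}

\end{document}
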